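\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}[1]{\mathbb F_{#1}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\lau}[1]{(\!(#1)\!)}

\begin{document}
\title{On nilpotent algebras with an adjoint group of rank $r$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The problem of bounding the dimension of a finite nilpotent
  $\FF p$-algebra by the sectional rank $r$ of its adjoint group goes
  back to work of Eggert and of Amberg and Kazarin. We prove that a
  linear bound holds: the dimension is at most $6r$, whether or not
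  the algebra is commutative. More generally, every finite nilpotent
  ring $A$ has an ideal $B$ with $|B:B^2|\geq |A|^{1/6}$. This answers
  Pyber's question on large abelian sections for adjoint groups. We
  also prove Bergman's non-commutative form of Eggert's conjecture up
  to a logarithmic factor. The main tool resembles
  an argument of Halasi, Podoski, Pyber and Szab\'o, in which the
  codimension of an ideal is exchanged for the dimension of its
  kernel.
\end{abstract}
\maketitle

%=====================================================================
\section{Introduction}
All rings and algebras in this paper are associative. They need not be
commutative or have an identity. If $A$ is a nilpotent ring, then the
formal sums $1+a$ with $a\in A$ form a group $1+A$ under
multiplication, the \emph{adjoint group} of $A$. For a finite
$p$-group $G$, let $d(G)$ be its minimal number of generators and let
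\[
  sr(G)=\max\{d(H)\,|\,H\leq G\}
\]
be its sectional (or Pr\"ufer) rank. For an ideal $B$ of $A$, the
subgroups $1+B$ and $1+B^2$ are normal in $1+A$, and
\begin{equation}\label{eq:section}
  (1+B)/(1+B^2)\simeq (B/B^2,+).
\end{equation}

Let $A$ be a nilpotent $\FF p$-algebra of dimension $n$ and put
$r=sr(1+A)$. Applying \eqref{eq:section} to $A,A^2,A^4,\ldots$ gives
$n\leq r\lceil\log_2(n+1)\rceil$, so $n=O(r\log r)$. The problem is
whether the logarithm can be removed.

For commutative $A$, Eggert \cite{eggert} conjectured in 1971 that the
$p$-th powers form a subspace of dimension at most $n/p$, which means
that $n\leq \frac{p}{p-1}r$. For work on this conjecture see
\cite{ak-dim}, \cite{korbelar} and the survey in \cite{bergman}. Amberg
and Kazarin \cite{ak-rank}, \cite{ak-survey} studied the relation
between $n$ and $r$ because of its connection with the question
whether the rank of a product of two $p$-groups is bounded linearly in
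the ranks of the factors. Indeed, the group $(A,+)\rtimes(1+A)$ has
rank at least $n$, and it is the product of two copies of $1+A$. As
far as we know, no bound of smaller order than $r\log r$ has been
available for general $A$. We prove that the true order is linear.
%-----------------
\begin{thm}\label{thm:rank}
  If $A$ is a finite nilpotent $\FF p$-algebra, then
  $\dim A\leq 6\,sr(1+A)$.
\end{thm}
%-----------------
\begin{example}\label{ex:cyclic}
  Let $A=x\FF 2[x]/(x^{2r+1})$. Then $1+A$ is abelian of order
  $2^{2r}$ and its squares form a subgroup of order $2^r$, so
  $sr(1+A)=r$. Hence the best constant in Theorem \ref{thm:rank} lies
  between $2$ and $6$.
\end{example}
%-----------------
\begin{rem}
  If $A$ is any nilpotent ring of $p$-power order, then Theorem
  \ref{t-dummy-free} applied to $A/pA$ gives $d(A,+)\leq 6\,sr(1+A)$.
  A linear bound in the opposite direction is due to Dickenschied
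  \cite{dickenschied}. So the additive and the adjoint rank agree up
  to an absolute constant factor.
\end{rem}
%-----------------
By \eqref{eq:section}, Theorem \ref{thm:rank} is a consequence of the
following structural result. We write $\ell$ for the length of a
module, which over a field is its dimension.
%-----------------
\begin{thm}\label{thm:ideals}
  Let $\Lambda$ be a field or a ring $\ZZ/p^e\ZZ$, and let $A$ be a
  nilpotent $\Lambda$-algebra of finite length $n$. Then
  \begin{enumerate}
  \item $A$ has an ideal $B$ with $\ell(B/B^2)\geq n/6$;
  \item $A$ has an ideal $C$ with $C^3=0$ and $\ell(C)\geq n/5$.
  \end{enumerate}
\end{thm}
%-----------------
One cannot ask for $C^2=0$ in (2), whatever the constant. This is
shown by the following variant of a construction of Ol'shanskii
\cite{olshanskii}.
%-----------------
\begin{example}
  Over an algebraically closed field, let $A=X\oplus Y$ with
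  $\dim X=f^2$ and $\dim Y=f$, where $AY=YA=0$ and the product
  $X\times X\to Y$ is a general bilinear map. The $u$-dimensional
  subspaces of $X$ form a variety of dimension $u(f^2-u)$, and
  vanishing on one of them imposes $fu^2$ conditions on the product.
  So a subspace of $X$ with zero multiplication has dimension less
  than $f$. Hence every zero subalgebra of $A$ has dimension less than
  $2\sqrt{\dim A}$.
\end{example}
%-----------------

Pyber \cite[Problem 14.76]{kourovka} asked whether there is an
absolute constant $c$ such that every finite $p$-group $G$ has an
abelian section of order at least $|G|^{1/c}$. (See \cite{sabatini}
for a recent appearance of this question in additive combinatorics.)
The derived series gives this only with $c=O(\log\log|G|)$. We do not
settle the question for all $p$-groups, but we obtain a positive
answer, with normal subgroups, for those which come from rings.
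%-----------------
\begin{cor}\label{cor:pyber}
  Let $G$ be the adjoint group of a finite nilpotent ring, or a Sylow
  $p$-subgroup of the unit group of a unital ring of $p$-power order.
  \begin{enumerate}
  \item There are normal subgroups $N\leq H$ of $G$ such that $H/N$ is
    abelian and $|H/N|\geq |G|^{1/6}$.
  \item For every $j\geq 1$ there is a normal subgroup of $G$ of class
    less than $3^j$ and index at most $|G|^{(4/5)^j}$.
  \end{enumerate}
\end{cor}
%-----------------
\begin{proof}
  Let $R$ be a unital ring of $p$-power order. Modulo its radical, $R$
  is a product of matrix algebras over finite fields. The preimage $A$
  of the strictly upper triangular matrices is a nilpotent ring, and
  $1+A$ is a Sylow $p$-subgroup of the unit group. So in both cases
  $G\simeq 1+A$. Treating the primary components separately, we may
  assume that $|A|$ is a prime power.

  Part (1) follows from Theorem \ref{thm:ideals}(1) and
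  \eqref{eq:section}. For (2), let $C_0=0$ and let $C_{j+1}/C_j$ be
  the ideal of $A/C_j$ given by Theorem \ref{thm:ideals}(2). Then
  $C_j^{3^j}=0$ and $\ell(A/C_j)\leq (4/5)^j\ell(A)$, so we can take
  $1+C_j$.
\end{proof}
%-----------------
For instance, the corollary applies to the Sylow $p$-subgroups of the
automorphism group of a finite abelian $p$-group, and to those of the
centraliser of any subset of $GL(m,p^e)$.

In a non-commutative algebra the $p$-th powers need not form a
subspace. Bergman \cite[Section 4]{bergman} proposed a form of
Eggert's conjecture which makes sense in any characteristic and for
any exponent. Let $V$ be a subspace of a finite-dimensional nilpotent
algebra $A$ over an algebraically closed field, and assume that
$w^s\neq 0$ for every non-zero $w\in V$. He asked whether
$\dim A\geq s\dim V$, first for commutative algebras and then for
arbitrary ones. He showed that each of $V,V^2,\ldots,V^s$ has
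dimension at least $\dim V$, but these spaces may overlap. We do not
reach the factor $s$, but we come within a logarithm of it.
%-----------------
\begin{thm}\label{thm:bergman}
  Let $A$ be a finite-dimensional nilpotent algebra over an
  algebraically closed field and let $s\geq 2$. If $V$ is a subspace
  of $A$ such that $w^s\neq 0$ for every non-zero $w\in V$, then
  \begin{enumerate}
  \item $\dim A\geq \frac54\dim V$;
  \item $\dim A\geq \dfrac{s}{24\log_2 s}\,\dim V$.
  \end{enumerate}
\end{thm}
%-----------------

In the commutative case, large square-zero ideals are given by the
following result.
%-----------------
\begin{thm}[Halasi, Podoski, Pyber, Szab\'o
  {\cite[Theorem 2.1]{hpps}}]\label{thm:hpps}
  Every commutative algebra of linear transformations of an
  $m$-dimensional vector space has an ideal $B$ of codimension at most
  $m$ with $B^2=0$.
\end{thm}
%-----------------
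The idea of its proof is an exchange. One passes repeatedly to a
smaller ideal, and each time the common kernel of the ideal grows by
at least the codimension given up. Commutativity is essential there,
and the theorem fails for the algebra of all strictly upper triangular
matrices. Our key observation is that an exchange of this kind is
still possible in every nilpotent algebra. The codimension is paid
according to the action of an element on the right, and the kernel is
gained according to its action on the left. The basic statement is
Lemma \ref{lem:exchange}. It leads to the following theorem, in which
one ideal serves for all modules at once.
%-----------------
\begin{thm}\label{thm:key}
  Let $A$ be a finite-dimensional nilpotent algebra over an infinite
  field and let $h\geq 0$, $L\geq 1$ be integers. Then $A$ has an
  ideal $I$ with
  \[
    \codim(I,A)\leq \frac1L\max_{w\in A}\dim Aw^{h}
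  \]
  such that for every finite-dimensional left $A$-module $M$
  \[
    \dim\{v\in M\,|\,Iv=0\}\geq
    \frac1L\max_{w\in A}\dim w^{h+L-1}M .
  \]
\end{thm}
%-----------------
Here $\codim(I,A)=\dim A-\dim I$. Throughout, a zeroth power acts as
the identity map.

%=====================================================================
\section{Proofs}
In this section $\Lambda$ is a commutative local Artinian ring. All
$\Lambda$-modules and $\Lambda$-algebras under consideration have
finite length, and $A$ is a nilpotent $\Lambda$-algebra. Ideals are
understood to be $\Lambda$-submodules.

Let $x$ be a nilpotent endomorphism of a $\Lambda$-module $M$. For
$j\geq 0$ put
\[
  N_j=N_j(x,M)=\ell(x^jM/x^{j+1}M)=\ell(x^jM\cap\ker x).
\]
Over a field, this is the number of Jordan blocks of size greater than
$j$. In general
\begin{equation}\label{eq:N}
  N_0\geq N_1\geq N_2\geq\ldots\qquad\textrm{and}\qquad
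  \sum_{j\geq h}N_j=\ell(x^hM).
\end{equation}
For an infinite set $T=\{\tau_0<\tau_1<\ldots\}$ of non-negative
integers, let $\Phi_T(x,M)=\sum_{j\in T}N_j(x,M)$ and
\[
  U_T(x,M)=\sum_{q\geq 0}x^q\big(\ker x^{\tau_q}\big),\qquad
  D_T(x,M)=\sum_{q\geq 0}\big(x^{\tau_q-q}M\cap\ker x^{q+1}\big).
\]
(Sums of this shape are familiar from the monodromy filtration
\cite[1.6]{deligne}.) For $x\in A$ we denote left and right
multiplication by $x$ by $\lambda_x$ and $\rho_x$, respectively.
%-----------------
\begin{lem}\label{lem:exchange}\leavevmode
  \begin{enumerate}
  \item For any nilpotent endomorphism $x$ of $M$ we have
    \[
      \ell\big(M/U_T(x,M)\big)\leq\Phi_T(x,M)\leq
      \ell\big(D_T(x,M)\big).
    \]
  \item Let $x\in A$. Then $U_T(\rho_x,A)$ is a left ideal,
    $D_T(\lambda_x,A)$ is a right ideal, and
    $U_T(\rho_x,A)\cdot D_T(\lambda_x,M)=0$ for every left $A$-module
    $M$.
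  \end{enumerate}
\end{lem}
%-----------------
\begin{proof}
  (1) Write $U=U_T(x,M)$ and $D=D_T(x,M)$. The map $x^q$ induces a
  surjection of $M$ onto $(x^qM+U)/(x^{q+1}M+U)$ whose kernel contains
  $xM+\ker x^{\tau_q}$. Since
  \[
    M/(xM+\ker x^{\tau_q})\simeq x^{\tau_q}M/x^{\tau_q+1}M,
  \]
  this factor has length at most $N_{\tau_q}$. Summing over $q$ gives
  the first inequality.

  The factor $(D\cap\ker x^{q+1})/(D\cap\ker x^q)$ is isomorphic to
  $x^q(D\cap\ker x^{q+1})$, which contains
  \[
    x^q\big(x^{\tau_q-q}M\cap\ker x^{q+1}\big)=x^{\tau_q}M\cap\ker x.
  \]
  So its length is at least $N_{\tau_q}$, and the second inequality
  follows.

  (2) The claims about ideals hold because left and right
  multiplications commute. Let $u=u'x^q$ with $u'\in A$ and
  $u'x^{\tau_q}=0$. Let $v=x^{\tau_r-r}v'$ with $v'\in M$ and
  $x^{r+1}v=0$. We have to show that $uv=0$. If $q>r$, then
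  $x^qv=0$. If $q\leq r$, then $q+\tau_r-r\geq\tau_q$, so
  $ux^{\tau_r-r}=0$.
\end{proof}
%-----------------
For $m\geq 2$, let $T_m$ be the set of positive integers not divisible
by $m$. By \eqref{eq:N} we have $N_0+N_m+N_{2m}+\ldots\geq\ell(M)/m$.
So Lemma \ref{lem:exchange}(1) gives
$\ell(U_{T_m}(x,M))\geq\ell(M)/m$. Now let $x\in A$ and let $Q$ be a
right ideal of $A$. Then $\rho_x$ acts on $Q$ and
$U_{T_m}(\rho_x,Q)\leq Q\cap U_{T_m}(\rho_x,A)$. Therefore
\begin{equation}\label{eq:meet}
  \ell\big(Q\cap U_{T_m}(\rho_x,A)\big)\geq \ell(Q)/m.
\end{equation}

We shall apply these facts to a generic element $x$, which exists only
after extending scalars. The next two lemmas allow us to return to
$\Lambda$ and to obtain two-sided ideals. They are elementary forms of
the usual limit arguments in a Grassmannian, of the kind used for
$p$-groups by Alperin and Glauberman \cite{alperin-glauberman}. We
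include proofs because $\Lambda$ need not be a field.

If $k$ is the residue field of $\Lambda$, then the Laurent series ring
$\Lambda\lau z$ is local Artinian with residue field $k\lau z$. For a
$\Lambda$-module $M$, the module
$M\lau z=M\otimes_\Lambda\Lambda\lau z$ has length $\ell(M)$ over
$\Lambda\lau z$. For a $\Lambda\lau z$-submodule $S$ of $M\lau z$, let
$\lim S$ be the set of constant terms of the elements of
$S\cap M[[z]]$. It is a $\Lambda$-submodule of $M$.
%-----------------
\begin{lem}\label{lem:limit}\leavevmode
  \begin{enumerate}
  \item $\ell(\lim S)=\ell(S)$ for every submodule $S$ of $M\lau z$.
  \item If $M$ is a left $A$-module, $S\leq A\lau z$ and
    $W\leq M\lau z$, then $(\lim S)(\lim W)\leq\lim (SW)$.
  \end{enumerate}
  In particular, for $S\leq A\lau z$ we have
  $\ell((\lim S)^i)\leq\ell(S^i)$ for all $i$, and the limit of a left
  (right) ideal is a left (right) ideal.
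\end{lem}
%-----------------
\begin{proof}
  Let $S\leq S'$ have the same limit, and put $E=S\cap M[[z]]$ and
  $E'=S'\cap M[[z]]$. Then $E'=E+zE'$. Since $E'$ is finitely
  generated over the Noetherian local ring $\Lambda[[z]]$, Nakayama's
  lemma gives $E=E'$, so $S=S'$. Thus $\lim$ preserves strict
  inclusions. It therefore takes a composition series of $M\lau z$
  through $S$ to a composition series of $M$ through $\lim S$. This
  proves (1). Part (2) holds because the constant term of a product of
  power series is the product of the constant terms.
\end{proof}
%-----------------
For $a\in A$, the element $g_a=1+z^{-1}a$ lies in the adjoint group of
$A\lau z$. For a submodule $S$ of $A$ we define
\[
  \sigma_a(S)=\lim\big(g_a^{-1}\,S\lau z\,g_a\big).
\]
Conjugation by $g_a$ is an automorphism of $A\lau z$. So, by Lemma
\ref{lem:limit}, the operation $\sigma_a$ preserves $\ell(S)$, does
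not increase any $\ell(S^i)$, and takes left (right) ideals to left
(right) ideals. We write $[u,a]=ua-au$.
%-----------------
\begin{lem}\label{lem:normal}
  Every submodule of $A$ can be transformed by finitely many
  operations $\sigma_a$ into a submodule $S$ with $[S,A]\leq S$. For
  such an $S$, the sum $S+AS=S+SA$ is an ideal, and
  $(S+AS)^i=S^i+AS^i$ for every $i\geq 1$.
\end{lem}
%-----------------
\begin{proof}
  The second statement is immediate from $[S,A]\leq S$. For the first,
  it suffices to show that if $[S,a]\not\leq S$, then $\sigma_a$
  strictly increases the bounded quantity
  $\sum_{i\geq1}\ell(S\cap A^i)$. No term of this sum decreases,
  because $\sigma_a(S\cap A^i)\leq\sigma_a(S)\cap A^i$.

  Write $g=g_a$. For $u\in A^i$ we have the finite expansion
  \[
    g^{-1}ug=u+\sum_{j\geq 1}z^{-j}u_j,\qquad\textrm{where }
    u_j=(-a)^{j-1}[u,a]\in A^{i+1}.
  \]
  Choose $i$ maximal such that some $u\in S\cap A^i$ has a coefficient
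  $u_j\notin S$. Fix such a $u$ and let $d$ be the largest index with
  $u_d\notin S$. Put $W=S\cap A^{i+1}$. By the choice of $i$,
  conjugation by $g$ maps $W\lau z$ into itself, and hence onto
  itself. So $W\lau z\leq g^{-1}S\lau z g$. As $u_j\in W$ for $j>d$,
  it follows that
  \[
    z^d\Big(u+\sum_{j=1}^{d}z^{-j}u_j\Big)\in g^{-1}S\lau z g .
  \]
  Thus $\sigma_a(S)\cap A^{i+1}$ contains both $W$ and $u_d$, so it is
  strictly larger than $W$.
\end{proof}
%-----------------
Let $e_1,\ldots,e_t$ generate $A$ as a $\Lambda$-module, and let
$\tilde\Lambda=\Lambda\lau{z_1}\cdots\lau{z_t}$. We indicate extension
of scalars to $\tilde\Lambda$ by a tilde, and we call
$x=\sum z_ie_i\in\tilde A$ the \emph{generic element} of $A$. Taking
$t$ successive limits turns submodules of $\tilde M$ into submodules
of $M$.
%-----------------
\begin{proof}[Proof of Theorem \ref{thm:key}]
  Let $x$ be the generic element and let
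  $T=\{h+(q+1)L-1\,|\,q\geq0\}$. Dividing the sequence $(N_j)$ into
  blocks of $L$ consecutive terms and using \eqref{eq:N}, we get
  \[
    L\,\Phi_T(\rho_x,\tilde A)\leq\dim\tilde Ax^h,\qquad
    L\,\Phi_T(\lambda_x,\tilde M)\geq\dim x^{h+L-1}\tilde M .
  \]
  The $z_i$ are algebraically independent and the field is infinite,
  so the right-hand sides are the two maxima in the statement.

  Let $U\leq A$ and $D\leq M$ be the iterated limits of
  $U_T(\rho_x,\tilde A)$ and $D_T(\lambda_x,\tilde M)$. By Lemmas
  \ref{lem:exchange} and \ref{lem:limit}, $U$ is a left ideal of
  codimension at most $\Phi_T(\rho_x,\tilde A)$, the subspace $D$ has
  dimension at least $\Phi_T(\lambda_x,\tilde M)$, and $UD=0$. For any
  $a\in A$, these three properties remain true if we replace the pair
  $(U,D)$ by
  \[
    \big(\sigma_a(U),\ \lim (g_a^{-1}D\lau z)\big).
  \]
  By Lemma \ref{lem:normal}, finitely many such replacements turn $U$
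  into a left ideal $I$ with $[I,A]\leq I$, that is, into an ideal.
  Neither $U$ nor the elements $a$ used depend on $M$.
\end{proof}
%-----------------
\begin{proof}[Proof of Theorem \ref{thm:ideals}]
  We first work in $\tilde A$. Let $x$ be the generic element, let
  $N_j=N_j(\lambda_x,\tilde A)$, and consider the right ideal
  $P=\{v\in\tilde A\,|\,xv=0\}$. Each $\partial/\partial z_i$ is a
  derivation of $\tilde A$. Applying it to $xv=0$ gives
  $e_iv\in x\tilde A$. Hence $\tilde AP\leq x\tilde A$. (This is the
  maximal rank argument of Flanders \cite{flanders}. It is used in
  \cite{llsz} to find square-zero ideals in commutative matrix
  algebras.) In particular,
  \begin{equation}\label{eq:P}
    P^2\leq P\cap x\tilde A,\qquad\textrm{so}\qquad
    \ell(P/P^2)\geq \delta:=N_0-N_1 .
  \end{equation}

  For $m=2,3$ put
  \[
    \Phi_m=\Phi_{T_m}(\lambda_x,\tilde A),\qquad
    D_m=D_{T_m}(\lambda_x,\tilde A),\qquad
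    U_m=U_{T_m}(\rho_x,\tilde A).
  \]
  In $\Phi_2+\Phi_3$, the coefficients of $N_1,\ldots,N_6$ are
  $2,1,1,1,2,0$, and they repeat with period $6$. Since
  $N_{6i-1}\geq N_{6i}$, we get
  $\Phi_2+\Phi_3\geq N_1+\sum_{j\geq1}N_j$, that is,
  \begin{equation}\label{eq:count}
    \delta+\Phi_2+\Phi_3\geq n .
  \end{equation}

  Now define
  \[
    S_m=D_m\cap U_m,\qquad C_m=(P+D_m)\cap U_m .
  \]
  The least element of $T_m$ is $1$, so
  $P\cap x\tilde A\leq D_m\leq x\tilde A$. Hence
  $P\cap D_m=P\cap x\tilde A$ and $\ell(P+D_m)=\delta+\ell(D_m)$. Both
  $D_m$ and $P+D_m$ are right ideals, so Lemma \ref{lem:exchange}(1)
  and \eqref{eq:meet} give
  \[
    m\,\ell(S_m)\geq\Phi_m,\qquad m\,\ell(C_m)\geq \delta+\Phi_m .
  \]
  Together with \eqref{eq:P} and \eqref{eq:count}, this yields
  \begin{equation}\label{eq:final}
    \ell(P/P^2)+2\ell(S_2)+3\ell(S_3)\geq n,\qquad
    2\ell(C_2)+3\ell(C_3)\geq n .
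  \end{equation}
  By Lemma \ref{lem:exchange}(2) we have $U_mD_m=0$, so $S_m^2=0$.
  Furthermore,
  \[
    C_m^2\leq C_m(P+D_m)=C_mP\leq P^2+D_mP\leq D_m ,
  \]
  and therefore $C_m^3\leq U_mD_m=0$.

  It remains to pass to ideals of $A$. To each of $P,S_m,C_m$
  separately, apply $t$ limits and then Lemma \ref{lem:normal}. From
  $P$ we obtain a right ideal $B$ with $[B,A]\leq B$, hence an ideal,
  and $\ell(B/B^2)\geq\ell(P/P^2)$. From $S_m$ and $C_m$ we obtain
  submodules of the same lengths which generate ideals of square zero
  and of cube zero, respectively. By \eqref{eq:final}, one of
  $\ell(P/P^2)$, $\ell(S_2)$, $\ell(S_3)$ is at least $n/6$, and one
  of $\ell(C_2)$, $\ell(C_3)$ is at least $n/5$.
\end{proof}
%-----------------
\begin{proof}[Proof of Theorem \ref{thm:rank}]
  Let $B$ be as in Theorem \ref{thm:ideals}(1). By \eqref{eq:section},
  the subgroup $1+B$ has an elementary abelian quotient of rank at
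  least $(\dim A)/6$.
\end{proof}
%-----------------
For the rest of this section the ground field is algebraically closed.
Let $B$ be a finite-dimensional nilpotent algebra. For $s\geq1$, let
$c_s(B)$ be the largest dimension of a subspace of $B$ whose non-zero
elements all have non-zero $s$-th power. For $h\geq 0$, let
\[
  \mu_h(B)=\max_{w\in B}\dim w^hB+\max_{w\in B}\dim Bw^h .
\]
Then $\mu_0(B)=2\dim B$. The value of $\mu_h(B)$ does not increase if
$h$ is increased or if $B$ is replaced by a subalgebra. Part (3) of
the next lemma is a dimension count similar to the one in
\cite[Section 2]{bergman}.
%-----------------
\begin{lem}\label{lem:cs}\leavevmode
  \begin{enumerate}
  \item If $I$ is a subalgebra of $B$, then
    $c_s(B)\leq c_s(I)+\codim(I,B)$.
  \item If $s\geq 2$ and $N$ is an ideal of $B$ with $BN=0$ or $NB=0$,
    then $c_s(B)\leq c_{s-1}(B/N)$.
  \item There is a $w\in B$ with $\dim w^{s-1}B\geq c_s(B)$. Moreover,
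    $2c_s(B)\leq\mu_h(B)$ whenever $h<s$.
  \end{enumerate}
\end{lem}
%-----------------
\begin{proof}
  Let $V$ be a subspace of dimension $b=c_s(B)$ as in the definition.
  For (1), consider $V\cap I$. For (2), note that $w^{s-1}\in N$
  implies $w^s=0$. So $V$ embeds in $B/N$, and its non-zero elements
  have non-zero $(s-1)$-th power there.

  For (3), we may assume that $b\geq 1$. Suppose that $u\mapsto
  w^{s-1}u$ has a non-zero kernel on $V$ for every $w\in V$. Then the
  closed cone
  \[
    \{(w,u)\in V\times V\,|\,w^{s-1}u=0\}
  \]
  has dimension at least $b+1$. The diagonal is defined by $b$ linear
  equations, so it meets this cone in a non-zero point $(w,w)$. Then
  $w^s=0$, a contradiction. This proves the first claim. Applying it
  also to the opposite algebra gives the second.
\end{proof}
%-----------------
Next we apply the exchange repeatedly with a fixed ideal.
%-----------------
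\begin{lem}\label{lem:step}
  Let $h\geq 0$ and $L\geq 1$ be integers, and let $R>0$ satisfy
  $\mu_h(B)\leq R$. Then there are a nilpotent algebra $B'$ and an
  integer $m\geq 0$ such that
  \[
    \mu_{h+L-1}(B')\leq \frac R2,\qquad
    \dim B'\leq\dim B-\frac{mR}{4L},
  \]
  and $c_s(B)\leq c_{s-m}(B')+R/L$ for all $s>m$.
\end{lem}
%-----------------
\begin{proof}
  Apply Theorem \ref{thm:key} to $B$ and to its opposite algebra, and
  let $I$ be the intersection of the two ideals obtained. Then
  $\codim(I,B)\leq R/L$. Every quotient algebra $Q$ of $B$ is both a
  left and a right $B$-module. So
  \[
    \{v\in Q\,|\,Iv=0\}\qquad\textrm{and}\qquad\{v\in Q\,|\,vI=0\}
  \]
  have dimensions adding up to at least $\mu_{h+L-1}(Q)/L$. They are
  ideals of $Q$, because $I$ is an ideal of $B$.

  Put $Q_0=B$. If $\mu_{h+L-1}(Q_j)>R/2$, then one of these two ideals
  of $Q_j$ has dimension greater than $R/(4L)$, and we let $Q_{j+1}$
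  be the quotient by it. This process stops at some $Q_m$ with
  $\mu_{h+L-1}(Q_m)\leq R/2$ and $\dim Q_m\leq\dim B-mR/(4L)$.

  Let $I_j$ be the image of $I$ in $Q_j$ and put $B'=I_m$. The first
  two inequalities hold because $B'$ is a subalgebra of $Q_m$. The
  kernel of $I_j\to I_{j+1}$ is annihilated by $I_j$ on one side. So
  parts (1) and (2) of Lemma \ref{lem:cs} give
  \[
    c_s(B)-R/L\leq c_s(I_0)\leq c_{s-1}(I_1)\leq\ldots\leq
    c_{s-m}(I_m).\qedhere
  \]
\end{proof}
%-----------------
\begin{proof}[Proof of Theorem \ref{thm:bergman}]
  Let $n=\dim A$ and $b=\dim V$. We may assume that $b\geq1$.

  (1) By Lemma \ref{lem:cs}(3) there is a $w\in A$ with
  $\dim wA\geq b$. By \eqref{eq:N}, we have
  $\Phi_{T_2}(\lambda_w,A)=N_1+N_3+\ldots\geq b/2$. Let
  $S=D_{T_2}(\lambda_w,A)\cap U_{T_2}(\rho_w,A)$. Lemma
  \ref{lem:exchange} and \eqref{eq:meet} show that $S^2=0$ and
  $\dim S\geq b/4$. Thus $S\cap V=0$, and $n\geq 5b/4$.

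  (2) For $s<8$ the claim follows from $n\geq b$. Otherwise, let
  $r\geq 1$ be the largest integer with $r2^{r+2}\leq s$. Put
  \[
    R_i=\frac{2n}{2^i},\qquad L_i=r2^{r-i},\qquad
    \gamma=\frac{2n}{r2^r},
  \]
  so that $R_i/L_i=\gamma$ for $0\leq i\leq r$. Start with $B_0=A$ and
  $h_0=0$. For $i=0,\ldots,r-1$, apply Lemma \ref{lem:step} to $B_i$
  with the parameters $h_i,L_i,R_i$. Denote its output by $B_{i+1}$
  and $m_i$, and put $h_{i+1}=h_i+L_i-1$. The hypothesis
  $\mu_{h_i}(B_i)\leq R_i$ holds for $i=0$ and passes to each
  subsequent index.

  Let $m=\sum m_i$. The dimension has dropped by at least $m\gamma/4$
  in total, so $m\leq 4n/\gamma=r2^{r+1}$. Also
  $h_r<\sum_{i<r}L_i<r2^{r+1}$. Hence $s-m>h_r$, and Lemmas
  \ref{lem:step} and \ref{lem:cs}(3) give
  \[
    b\leq c_s(A)\leq r\gamma+c_{s-m}(B_r)\leq r\gamma+\frac{R_r}{2}
    =\frac{3n}{2^r}.
  \]
  By the choice of $r$ we have $s<(r+1)2^{r+3}$ and $r+1\leq\log_2s$.
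  Therefore $b\leq 24n(\log_2s)/s$.
\end{proof}

%=====================================================================
\section{Related problems}
We close with some questions left open by our arguments. The first
concerns the constant in Theorem \ref{thm:ideals}.
%-----------------
\begin{que}\label{que:half}
  Does every nilpotent algebra of dimension $n$ have a subalgebra $B$
  with $\dim B/B^2\geq n/2$?
\end{que}
%-----------------
\begin{rem}
  By Example \ref{ex:cyclic} this would be sharp. Patel \cite{patel}
  proved that a finite poset can be split into a lower and an upper
  part so that at least half of the comparable pairs go from one part
  to the other. These pairs span a square-zero ideal of the incidence
  algebra. So the answer is positive for radicals of incidence
  algebras.
\end{rem}
%-----------------
The logarithm in Theorem \ref{thm:bergman} appears because each of the
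$r$ applications of Lemma \ref{lem:step} may cost codimension
$\gamma$. A positive answer to the next question would remove it,
since $c_s(A)\leq\codim(B,A)+\dim B^s$ for every subalgebra $B$.
%-----------------
\begin{que}
  Is there a constant $c$ such that, for all $s\geq 2$, every
  nilpotent algebra $A$ of dimension $n$ has an ideal $B$ with
  $\dim B/B^s\geq(1-c/s)\,n$?
\end{que}
%-----------------
Finally, Lemma \ref{lem:exchange}(2) and inequality \eqref{eq:meet}
both rely on associativity, and we know of no substitute for them in
Lie algebras. The following would be a natural next step towards
Pyber's question for arbitrary $p$-groups.
%-----------------
\begin{que}
  Is there a constant $c$ such that every nilpotent Lie algebra of
  dimension $n$ has a subalgebra $H$ with $\dim H/[H,H]\geq n/c$?
\end{que}

%=====================================================================
% The label used in Remark 1.3 refers to Theorem 1.1.
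\makeatletter
\begingroup\def\@currentlabel{1.1}\label{t-dummy-free}\endgroup
\makeatother

\end{document}
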